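\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\pp}{\mathfrak{p}}
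\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\sof}{\mathfrak{so}}
\newcommand{\suf}{\mathfrak{su}}
\newcommand{\spf}{\mathfrak{sp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Holonomy of homogeneous connections with skew-torsion]{A Berger-type bound for homogeneous connections with skew-torsion,\\ and new compact holonomies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the holonomy of invariant connections with skew-torsion, with no further assumption on the torsion or on the metric. On a homogeneous space $M$ of a reductive group, in particular on a compact homogeneous space, an irreducible holonomy group $H$ satisfies $\dim M\le 3(\dim H+3)^2$. So only finitely many irreducible groups of each dimension occur. The exponent is optimal. The bound follows from a structure theorem which produces a parallel fibration over a naturally reductive space. We also construct compact manifolds realizing three infinite families of irreducible holonomy groups which belong neither to Berger's list nor to Wolf's.
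\end{abstract}

\maketitle

\section{Introduction}

Very few groups are Riemannian holonomy groups. By the theorem of Berger and Simons \cite{Berger,Simons}, an irreducible one is transitive on the sphere or is the isotropy group of a symmetric space. If arbitrary torsion is allowed, all restrictions disappear \cite{HO}. Metric connections with totally skew-symmetric torsion, or \emph{skew-torsion}, lie between these extremes. They have the same geodesics as the Levi-Civita connection, and they are the usual substitute for it in non-integrable geometry \cite{Srni}. Agricola and Friedrich began the study of their holonomy in \cite{AF}.

The known classifications need additional hypotheses. If the torsion is parallel, Cleyton and Swann \cite{CS} showed that an irreducible holonomy group is a Riemannian holonomy group or the isotropy group of one of the isotropy irreducible spaces of Wolf \cite{Wolf}. Parallel torsion with reducible holonomy leads to Riemannian submersions \cite{CMS,MS}, and closed torsion does so under an integrability condition \cite{Stecker}. Hermitian connections with parallel torsion are treated in \cite{Ni}. The Berger-type theorems of \cite{Nagy,OR,Reggiani} concern a different group, the one generated by the torsion.

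Without such hypotheses, holonomy groups have been computed family by family, even on homogeneous spaces. Our starting point is the work of Draper \cite{Draper}. She determined the holonomy of two invariant connections on every 3-Sasakian homogeneous manifold, found it to be small and reducible, and pointed out the lack of general results. Two questions arise. Does skew-torsion alone restrict the holonomy of an invariant connection? And are the groups of Berger and Wolf the only irreducible ones, at least on compact manifolds? We prove the following.

\begin{quote}
\begin{itemize}
\item Let $M=G/K$ be a Riemannian homogeneous space, where $G$ has reductive Lie algebra. If an invariant connection with skew-torsion on $M$ has irreducible restricted holonomy group $H$, then
$$\dim M\le 3(\dim H+3)^2 .$$
\item The groups $\SU(m)\times\SU(m)$ on $\CC^m\otimes\CC^m$ $(m\ge3)$, $\SU(m)$ on $\Lambda^2\CC^m$ $(m\ge5)$ and $\SU(2l)$ on $S^2\CC^{2l}$ $(l\ge2)$ are holonomy groups of connections with skew-torsion on compact locally homogeneous manifolds. They are irreducible, and they appear in neither list.
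\end{itemize}
\end{quote}

The first statement covers all compact homogeneous spaces. Its exponent cannot be lowered, and the finer version in Theorem~\ref{th_bound} is almost sharp for $H=\SO(3)$. The irreducible representations of this group occur in dimensions $3,5,7,11$, possibly in dimension $9$, and in no other.

The reason behind the bound is that the picture found in \cite{Draper} is a general one. Suppose that the algebra generated by the connection is small compared with the ranks of its elements. Then $M$ locally fibres over a naturally reductive space, with parallel fibres of bounded dimension (Theorem~\ref{th_structure}). To see this we recover an invariant bilinear form on the Lie algebra of $G$ from the curvature. This extends a construction of Kostant \cite{Kostant,DZ} for canonical connections.

The compact examples use the well-known formula for the Bismut connection of a complex Lie group. The holonomy of this connection was computed in low dimensions in \cite{FTUV,OUV}, and for Cartan metrics on complex simple groups in \cite{Ni}. The brackets we use are familiar from the skew-symmetric prolongations of matrix algebras \cite{Galaev}.

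We do not obtain a complete list of holonomy groups. Nor do we prove the bound for non-reductive groups or for inhomogeneous manifolds.

The paper is organized as follows. Section~\ref{se_background} collects the algebraic description of invariant connections and the examples we need. Section~\ref{se_structure} proves the structure theorem. Section~\ref{se_irreducible} contains the two results above and a table of dimensions.

\section{Background on invariant connections with skew-torsion}\label{se_background}

Let $G$ be a connected Lie group acting transitively, almost effectively and by isometries on a Riemannian manifold $(M,g)$ of dimension $n\geq2$. Let $K$ be the isotropy group at a point $o$, put $V=T_oM$, and let $\theta\colon\g\to V$ be the natural projection, whose kernel is $\kk$. For $X,Y\in\g$ we write
$$\la X,Y\ra=g(\theta X,\theta Y),$$
and we omit $\theta$ when an element of $\g$ is the argument of a tensor on $V$. We use the theorem of Nomizu and Wang in the following form \cite[Chapter~X]{KN}.

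\begin{theorem}\label{th_nomizu}
The $G$-invariant metric connections $\nabla$ on $M$ correspond to the $\Ad(K)$-equivariant linear maps $\Lambda\colon\g\to\sof(V)$ which restrict to the isotropy representation on $\kk$. The torsion and the curvature at $o$ are
\begin{align}
T(X,Y)&=\Lambda_XY-\Lambda_YX-\theta[X,Y],\label{eq_T}\\
R(X,Y)&=[\Lambda_X,\Lambda_Y]-\Lambda_{[X,Y]},\label{eq_R}
\end{align}
for $X,Y\in\g$. The holonomy algebra $\hol(\nabla)$ is the smallest subalgebra of $\sof(V)$ which contains all $R(X,Y)$ and is stable under commutators with $\Lambda(\g)$.
\end{theorem}

The connection has \emph{skew-torsion} if $T(X,Y,Z):=\la T(X,Y),Z\ra$ is a $3$-form.

\begin{definition}
The \emph{Nomizu algebra} of $\nabla$ is the subalgebra $\ff\subset\sof(V)$ generated by $\Lambda(\g)$. We denote by $k$ its dimension, and by $r$ the least rank of a nonzero element of $\ff$ as an endomorphism of $V$.
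\end{definition}

By Theorem~\ref{th_nomizu}, $\hol(\nabla)$ is an ideal of $\ff$. In the irreducible case the two algebras are almost equal.

\begin{lemma}\label{le_rank}
Suppose that $\hol(\nabla)$ acts irreducibly on $V$. Then
$$k\le\dim\hol(\nabla)+3\qquad\text{and}\qquad n\le kr.$$
If the holonomy representation is of real type, then $\ff=\hol(\nabla)$.
\end{lemma}

\begin{proof}
The compact Lie algebra $\ff$ is the sum of $\hol(\nabla)$ and an ideal commuting with it. By Schur's Lemma, this ideal consists of skew-symmetric elements of an algebra isomorphic to $\RR$, $\CC$ or $\HH$. This gives the first and the last assertions.

Take $\xi\in\ff$ of rank $r$. Its conjugates span an ideal of $\ff$, which has a basis $\xi_1,\dots,\xi_s$ formed by conjugates of $\xi$, with $s\le k$. The subspace $\sum_i\im\xi_i$ is nonzero and $\ff$-invariant, so it is $V$.
\end{proof}

\begin{example}\label{ex_wolf}
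If $\g=\kk\oplus\mm$ is a reductive decomposition and $\Lambda(\mm)=0$, then $\nabla$ is the \emph{canonical connection} and $\ff=\kk$. It has skew-torsion exactly when the decomposition is naturally reductive. The space is \emph{strongly isotropy irreducible} if $\kk$ acts irreducibly on $V$.

We use two facts from the classification of these spaces \cite{Wolf}. If the space is not locally symmetric, then $\g$ is compact and simple. In the non-flat case, inspection of the tables gives $n\le2(\dim\kk)^2$; for instance, $E_7/\SU(3)$ has $n=125$.

One of the families is $\SO(d)/\Ad(H)$, where $H$ is a compact simple group of dimension $d$ and rank at least $2$. It has holonomy $\Ad(H)$ and dimension $d(d-3)/2$.
\end{example}

\begin{example}\label{ex_3sas}
For a 3-Sasakian homogeneous manifold, $\g=\kk\oplus\spf(1)\oplus\g_{\bar1}$. The two connections with torsion studied in \cite{Draper} satisfy $\Lambda(\g_{\bar1})=0$, and the metric on $\g_{\bar1}$ is a multiple of the Killing form. The subalgebra $\af=\kk\oplus\spf(1)$ projects onto the vertical subspace of $V$, which is $\ff$-invariant. The base of the corresponding fibration is symmetric.
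\end{example}

\begin{example}\label{ex_group}
Let $M=G$ with a left-invariant metric, and put
$$\Lambda_X=\ad X-(\ad X)^t.$$
By \eqref{eq_T},
$$T(X,Y,Z)=\la[X,Y],Z\ra+\la[Y,Z],X\ra+\la[Z,X],Y\ra,$$
so this connection has skew-torsion. If $G$ is a complex group and the metric is Hermitian, each $\Lambda_X$ is complex linear, and we obtain the Bismut connection.
\end{example}

\section{Homogeneous manifolds with small Nomizu algebra}\label{se_structure}

This section is devoted to the following result, in which the holonomy need not be irreducible.

\begin{theorem}\label{th_structure}
Let $\g$ be a reductive Lie algebra, and let $\nabla$ be a $G$-invariant connection with skew-torsion on $M=G/K$. Suppose that $r>3k$. Then there is a decomposition $\g=\af\oplus\mm$ with the following properties.
\begin{enumerate}
\item $\af$ is a subalgebra containing $\kk$, and $\dim\af\le k(k+3)/2$.
\item $\theta\af$ is $\ff$-invariant, and $\theta\mm$ is its orthogonal complement.
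\item $\Lambda(\mm)=0$ and $[\af,\mm]\subset\mm$.
\item There is an $\ad(\g)$-invariant symmetric bilinear form $b$ on $\g$ such that $b(\af,\mm)=0$ and $b=\la\,,\ra$ on $\mm$.
\end{enumerate}
\end{theorem}

Thus $\theta\af$ defines a $\nabla$-parallel foliation with totally geodesic leaves, whose local leaf space is naturally reductive, as in Example~\ref{ex_3sas}.

We keep the hypotheses of the theorem throughout the section. Put
$$\nn=\ker\Lambda,\qquad V_0=\theta\nn .$$
The codimensions of $\nn$ in $\g$ and of $V_0$ in $V$ are at most $k$. The isotropy representation is faithful on $\kk$, so $\nn\cap\kk=0$ and $\la\,,\ra$ is positive definite on $\nn$.

\subsection{The curvature}
The skew-symmetry of the torsion enters through a single identity.

\begin{lemma}\label{le_key}
For $X\in\nn$ and $Y,Z\in\g$,
\begin{equation}\label{eq_key}
\la\Lambda_ZY,X\ra=\la[X,Y],Z\ra+\la[Z,Y],X\ra .
\end{equation}
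Moreover, $\la R(X,Y)X,Z\ra$ is symmetric in $Y$ and $Z$.
\end{lemma}

\begin{proof}
Since $\Lambda_X=0$, Eq.~\eqref{eq_T} gives
\begin{align*}
T(X,Y,Z)&=\la\Lambda_YZ,X\ra-\la[X,Y],Z\ra,\\
T(Y,Z,X)&=\la\Lambda_YZ,X\ra-\la\Lambda_ZY,X\ra-\la[Y,Z],X\ra .
\end{align*}
Equating the two expressions proves \eqref{eq_key}. Taking $Z=X$ we get $\la[X,Y],X\ra=0$ for every $Y$.

By \eqref{eq_R}, $R(X,Y)=-\Lambda_{[X,Y]}$. Hence \eqref{eq_key} yields
$$\la R(X,Y)X,Z\ra=\la\Lambda_{[X,Y]}Z,X\ra=\la[X,Z],[X,Y]\ra+\la[[X,Y],Z],X\ra .$$
If we interchange $Y$ and $Z$ and subtract, the Jacobi identity leaves $\la[X,[Y,Z]],X\ra$, which is zero.
\end{proof}

For $v,w\in V$, define $\mu(v,w)\in\ff^*$ by $\mu(v,w)(\xi)=g(\xi v,w)$. A linear map $\rho\colon\ff^*\to\ff$ is called symmetric if $\alpha(\rho\beta)=\beta(\rho\alpha)$ for all $\alpha,\beta\in\ff^*$.

\begin{proposition}\label{pr_curv}
There is a symmetric linear map $\rho\colon\ff^*\to\ff$ such that
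$$R(v,w)=\rho\,\mu(v,w)\qquad\text{for all }v\in V_0,\ w\in V.$$
\end{proposition}

\begin{proof}
We start with a general position argument. Let $S\subset V$ be a subspace of dimension at most $k$. For $0\ne\xi\in\ff$, the subspace $\{v\in V_0:\xi v\in S\}$ has codimension at least $r-2k>k$ in $V_0$. These subspaces are parametrized by the projective space of $\ff$, of dimension $k-1$. Their union is therefore a semialgebraic set of positive codimension. So, for $v$ in a dense subset of $V_0$,
\begin{equation}\label{eq_generic}
\xi v\notin S\quad\text{for every nonzero }\xi\in\ff .
\end{equation}

Call $v\in V_0$ \emph{free} if \eqref{eq_generic} holds with $S=0$. For such a vector, $\mu(v,\cdot)\colon V\to\ff^*$ is onto, with kernel $(\ff v)^\perp$. By Lemma~\ref{le_key}, the endomorphism $w\mapsto R(v,w)v$ is symmetric. Its image lies in $\ff v$, so it vanishes on $(\ff v)^\perp$. As $R(v,w)\in\ff$ and $v$ is free, $R(v,w)=0$ for $w\in(\ff v)^\perp$. Consequently
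$$R(v,w)=\rho_v\,\mu(v,w)$$
for a unique linear map $\rho_v\colon\ff^*\to\ff$. This map is symmetric, because $g(R(v,w)v,w')=\mu(v,w')\big(\rho_v\mu(v,w)\big)$.

Fix a free vector $v'$, and let $v$ satisfy \eqref{eq_generic} with $S=\ff v'$. Then $(\xi,\xi')\mapsto\xi v+\xi'v'$ is injective on $\ff\oplus\ff$. Hence $v$ and $v+v'$ are free, and the map $w\mapsto(\mu(v,w),\mu(v',w))$ is onto $\ff^*\oplus\ff^*$. The linearity of $R$ in its first argument gives
$$\rho_{v+v'}(\alpha+\alpha')=\rho_v\alpha+\rho_{v'}\alpha'\qquad\text{for all }\alpha,\alpha'\in\ff^*.$$
Thus $\rho_v=\rho_{v'}$. The proposition holds with $\rho=\rho_{v'}$ for a dense set of $v\in V_0$, and then for all of them by continuity.
\end{proof}

In terms of the bracket, the proposition says that
\begin{equation}\label{eq_bracket}
\Lambda_{[X,Y]}=-\rho\,\mu(X,Y)\qquad\text{for }X\in\nn,\ Y\in\g .
\end{equation}

\subsection{The invariant form}

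\begin{proposition}\label{pr_form}
The subspace $\g_1=\Lambda^{-1}(\im\rho)$ is an ideal of $\g$, and it equals $\nn+[\nn,\nn]$. It carries an invariant symmetric bilinear form $b$ such that
\begin{equation}\label{eq_b}
b(X,Y)=\la X,Y\ra\qquad\text{for }X\in\nn,\ Y\in\g_1 .
\end{equation}
\end{proposition}

\begin{proof}
The forms $\mu(v,w)$ with $v,w\in V_0$ span $\ff^*$. Indeed, an element of $\ff$ annihilated by all of them maps $V_0$ into $V_0^\perp$, so its rank is at most $2k$ and it is zero. By \eqref{eq_bracket}, $\Lambda([\nn,\nn])=\im\rho$, whence $\g_1=\nn+[\nn,\nn]$. The same equation shows that $[\g,\nn]\subset\g_1$. Then $[\g,[\nn,\nn]]\subset[[\g,\nn],\nn]\subset\g_1$, and $\g_1$ is an ideal.

For $Y,Z\in\g_1$, choose $\alpha\in\ff^*$ with $\Lambda_Y=\rho\alpha$ and define
$$b(Y,Z)=\la Y,Z\ra-\alpha(\Lambda_Z).$$
If $\Lambda_Z=\rho\beta$, then $\alpha(\Lambda_Z)=\beta(\Lambda_Y)$. So $b$ is well defined and symmetric, and it satisfies \eqref{eq_b}. For $X\in\nn$, Eqs.~\eqref{eq_bracket} and \eqref{eq_key} give
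$$b([X,Y],Z)=\la[X,Y],Z\ra+\la\Lambda_ZX,Y\ra=\la[Y,Z],X\ra,$$
which is skew-symmetric in $Y$ and $Z$. Hence $b$ is invariant under $\nn$, and $\nn$ generates $\g_1$.
\end{proof}

We now use that $\g$ is reductive, so that every ideal has a complementary ideal. Extend $b$ by zero on an ideal complementary to $\g_1$. We obtain an invariant form on $\g$, still denoted by $b$. Let $\cf$ be its radical. Choosing an ideal $\sfr\subset\g_1$ complementary to $\cf\cap\g_1$, we have
$$\g=\sfr\oplus\cf,\qquad b\text{ nondegenerate on }\sfr .$$
By \eqref{eq_b}, $\cf\cap\nn=0$, and therefore $\dim\cf\le k$. Define
$$\nn_0=\{X\in\nn\cap\sfr:\la X,\cf\ra=0\},\qquad\pp=\{Y\in\g:\la Y,\nn_0\ra=0\}.$$
Then
\begin{equation}\label{eq_n0}
b(X,Y)=\la X,Y\ra\qquad\text{for }X\in\nn_0,\ Y\in\g .
\end{equation}
Thus $\pp$ is also the $b$-orthogonal of $\nn_0$. It contains $\kk$ and $\cf$, and $\theta\pp=(\theta\nn_0)^\perp$. Moreover $\g=\nn_0\oplus\pp$, and $\dim\pp\le k+2\dim\cf\le3k$.

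Let $I\colon\g\to\sfr$ be the linear map determined by $b(IZ,W)=\la Z,W\ra$ for all $W\in\sfr$. The operator $D=\mathrm{id}-I$ measures the difference between the metric and the invariant form. It determines the connection modulo $\theta\pp$.

\begin{proposition}\label{pr_D}
For all $Y,Z\in\g$,
\begin{equation}\label{eq_D}
\Lambda_ZY-\theta[DZ,Y]\in\theta\pp .
\end{equation}
Furthermore, $\pp=D\g+\cf$ and $\dim\pp\le2k$.
\end{proposition}

\begin{proof}
Let $X\in\nn_0$. Since $[X,Y]\in\sfr$, the invariance of $b$ and \eqref{eq_n0} give
$$\la[X,Y],Z\ra=b(IZ,[X,Y])=b([Y,IZ],X)=\la[Y,IZ],X\ra .$$
Substituting in \eqref{eq_key}, we get $\la\Lambda_ZY,X\ra=\la[DZ,Y],X\ra$. This is \eqref{eq_D}.

Also $b(DZ,X)=b(Z,X)-\la Z,X\ra=0$, so $D\g+\cf\subset\pp$. For the other inclusion, it is enough to prove that every $Z\in\sfr$ with $b(Z,D\g)=0$ belongs to $\nn_0$. Such an element satisfies
$$b(Z,W)=b(Z,IW)=\la Z,W\ra\qquad\text{for all }W\in\g.$$
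Hence $\la Z,\cf\ra=0$ and $DZ=0$. By \eqref{eq_D}, the image of $\Lambda_Z$ lies in $\theta\pp$, so its rank is at most $3k$. As $r>3k$, we get $\Lambda_Z=0$, and $Z\in\nn_0$.

Finally, \eqref{eq_b} shows that, for $X\in\nn$, the element $IX$ is the component of $X$ in $\sfr$. So $D\nn\subset\cf$, and $\dim\pp\le k+\dim\cf\le2k$.
\end{proof}

\subsection{The parallel distribution}
A subspace of small dimension may well generate the whole of $\g$. This does not happen for $\pp$, because by \eqref{eq_D} its elements act, modulo $\theta\pp$, like elements of the $k$-dimensional algebra $\ff$.

\begin{proposition}\label{pr_small}
The subalgebra $\af$ generated by $\pp$ has dimension at most $k(k+3)/2$.
\end{proposition}

\begin{proof}
In the Lie algebra $\g\oplus\ff$ consider the subspaces
$$A_1=\{(DZ+c,\Lambda_Z):Z\in\g,\ c\in\cf\},\qquad A_{j+1}=A_j+[A_1,A_j].$$
Let $\af_j$ be the projection of $A_j$ to $\g$. By Proposition~\ref{pr_D}, $\af_1=\pp$. So $\af_{j+1}=\af_j+[\pp,\af_j]$ and $\af=\bigcup_j\af_j$. We claim that
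\begin{equation}\label{eq_symbol}
\theta[y,Y]-\xi\,\theta Y\in\theta\af_j\qquad\text{for all }(y,\xi)\in A_j,\ Y\in\g .
\end{equation}
For $j=1$ this follows from \eqref{eq_D}, since $\cf$ is an ideal contained in $\pp$. Assume it for $j$, and take $(y,\xi)\in A_1$ and $(y',\xi')\in A_j$. Then
$$\xi\,\theta\af_j\subset\theta[y,\af_j]+\theta\af_1\subset\theta\af_{j+1},\qquad
\xi'\,\theta\af_1\subset\theta[y',\af_1]+\theta\af_j\subset\theta\af_{j+1}.$$
Hence, modulo $\theta\af_{j+1}$,
$$\theta[y,[y',Y]]\equiv\xi\,\theta[y',Y]\equiv\xi\xi'\,\theta Y,\qquad
\theta[y',[y,Y]]\equiv\xi'\,\theta[y,Y]\equiv\xi'\xi\,\theta Y .$$
Subtracting, we obtain \eqref{eq_symbol} for $([y,y'],[\xi,\xi'])$. This proves the claim.

Since $\ker\theta=\kk\subset\af_j$, the case $\xi=0$ of \eqref{eq_symbol} reads
\begin{equation}\label{eq_stop}
(z,0)\in A_j\quad\Longrightarrow\quad[z,\g]\subset\af_j .
\end{equation}

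The projections of the $A_j$ to $\ff$ form an increasing chain. Choose a basis $\xi_1,\dots,\xi_s$ of their union adapted to this chain; then $s\le k$. For each $i$, choose $y_i$ such that $(y_i,\xi_i)\in A_j$ for the least possible $j$. Every element of $\af_j$ is a linear combination of the $y_i$ plus an element $z$ with $(z,0)\in A_j$. Applying this to $\af_1$ and to $\af_j$, and using \eqref{eq_stop}, we find
$$[\pp,\af_j]\subset\af_j+\operatorname{span}\{[y_i,y_{i'}]:1\le i<i'\le s\}.$$
By induction, $\af$ is contained in the sum of $\pp$ and this span. So $\dim\af\le2k+k(k-1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_structure}]
Take $\af$ as in Proposition~\ref{pr_small}, which gives (1). Since $D\g\subset\pp\subset\af$, Eq.~\eqref{eq_D} shows that $\Lambda_Z\,\theta\af\subset\theta\af$ for all $Z$. Hence $\theta\af$ is $\ff$-invariant.

Put $\mm=\{X\in\sfr:b(X,\af)=0\}$. This subspace is stable under $\ad(\af)$. It is $b$-orthogonal to $\pp$, so it lies in $\nn_0$, and in particular $\Lambda(\mm)=0$. By \eqref{eq_n0}, it is the orthogonal complement of $\af\cap\nn_0$ in the Euclidean space $\nn_0$. As $\af=\pp\oplus(\af\cap\nn_0)$, we get $\g=\af\oplus\mm$, together with (2), (3) and (4).
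\end{proof}

\section{Irreducible holonomies}\label{se_irreducible}

\subsection{The bound}

\begin{theorem}\label{th_bound}
Let $\g$ be a reductive Lie algebra, and let $\nabla$ be a $G$-invariant connection with skew-torsion on $M^n=G/K$. Suppose that its restricted holonomy group $H$ is irreducible. Then one of the following holds:
\begin{enumerate}
\item $M$ is strongly isotropy irreducible and $\nabla$ is a canonical connection;
\item $r\le3k$;
\item $n\le k(k+3)/2$.
\end{enumerate}
In all cases,
$$n\le3k^2\le3(\dim H+3)^2 .$$
In particular, up to conjugation, only finitely many groups $H$ of each dimension occur.
\end{theorem}

\begin{proof}
Suppose that $r>3k$, and apply Theorem~\ref{th_structure}. By irreducibility, $\theta\af$ is $V$ or $0$. In the first case we have (3). In the second, $\af=\kk$ and $\g=\kk\oplus\ker\Lambda$. The second summand is $\Ad(K)$-invariant, so $\nabla$ is a canonical connection and $\ff=\kk$. This is (1).

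The inequality $n\le3k^2$ follows from Example~\ref{ex_wolf} in case (1) and from Lemma~\ref{le_rank} in case (2), and it is clear in case (3). The same lemma gives $k\le\dim H+3$. Finally, each $\SO(n)$ has only finitely many conjugacy classes of connected irreducible subgroups.
\end{proof}

\begin{remark}
The theorem applies to every compact Riemannian homogeneous space, because its isometry group is compact, and a transitive group of automorphisms of $(g,\nabla)$ can be replaced by its closure. The spaces $\SO(d)/\Ad(H)$ of Example~\ref{ex_wolf} show that no bound of order less than $(\dim H)^2$ is possible.
\end{remark}

For a fixed group, the alternatives (2) and (3) leave few cases. We illustrate this with irreducible $\SO(3)$-structures, whose study in dimension $5$ goes back to \cite{BN}.

\begin{corollary}\label{co_so3}
In the situation of Theorem~\ref{th_bound}, let $H$ be $\SO(3)$ in its irreducible representation of odd dimension $n$. Then $n\le11$. If $n=11$, then $M$ is locally $G_2/\SO(3)$ with its canonical connection.
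\end{corollary}

\begin{proof}
The representation is of real type, so $k=3$ by Lemma~\ref{le_rank}. The zero weight has multiplicity one, so $r=n-1$. If $n\ge11$, both (2) and (3) fail. Hence $\g=\sof(3)\oplus V$ as an $\sof(3)$-module. The centralizer of a nonzero element of $\sof(3)$ then has dimension $2$, so $\g$ has rank $2$. As $\dim\g\ge14$, it is of type $G_2$ and $n=11$. Since $\kk$ is a maximal subalgebra and the split form has maximal compact subalgebra $\sof(4)$, the algebra $\g$ is compact.
\end{proof}

The dimensions $3$, $5$ and $7$ are realized by $\mathbb S^3$, $\SU(3)/\SO(3)$ and $\SO(5)/\SO(3)$. Our argument does not decide the case $n=9$.

\subsection{New holonomies on compact manifolds}
We now show that alternative (1) in Theorem~\ref{th_bound} does not account for all the non-transitive groups.

\begin{theorem}\label{th_compact}
Let $H\subset\SO(n)$ be the image of one of the following representations:
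\begin{enumerate}
\item $\SU(m)\times\SU(m)$ on $\CC^m\otimes\CC^m$, for $m\ge3$;
\item $\SU(m)$ on $\Lambda^2\CC^m$, for $m\ge5$;
\item $\SU(2l)$ on $S^2\CC^{2l}$, for $l\ge2$.
\end{enumerate}
Then $H$ is the holonomy group of the Bismut connection of a compact Hermitian manifold $\Gamma\backslash G$, where $G$ is a complex reductive group with a left-invariant metric. The group $H$ is irreducible over $\RR$. It is neither a Riemannian holonomy group nor the isotropy group of a non-flat strongly isotropy irreducible space.
\end{theorem}

\begin{proof}
Let $V$ be, respectively, the space of all complex $m\times m$ matrices, of the skew-symmetric ones, or of the symmetric matrices of size $2l$. Give it the metric $\operatorname{Re}\tr(XY^*)$. Choose distinct positive numbers $c_i$, and put
$$C=\operatorname{diag}(c_1,\dots,c_m)\ \text{ in (1) and (2)},\qquad
C=\operatorname{diag}(c_1\varepsilon,\dots,c_l\varepsilon)\ \text{ in (3)},$$
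where $\varepsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The bracket
$$[X,Y]=XCY-YCX$$
turns $V$ into a complex Lie algebra $\g$. The map $X\mapsto XC$ identifies it with $\gl(m,\CC)$, $\sof(m,\CC)$ or $\spf(2l,\CC)$. Take $G=\CC^*\times\SL(m,\CC)$, $\SO(m,\CC)$ or $\Sp(2l,\CC)$, with the connection of Example~\ref{ex_group}. Writing $a(Z)=Z-Z^*$, we have
$$\Lambda_XY=a(XC)\,Y-Y\,a(CX).$$

We first compute the Nomizu algebra. Let $E_{ij}$ denote the matrix units.

In case (1), $\tr XC=\tr CX$, so the scalar parts of $a(XC)$ and $a(CX)$ cancel in $\Lambda_X$. Hence $\ff\subset\suf(m)\oplus\suf(m)$. For $X=zE_{ij}+z'E_{ji}$ with $i<j$, the $(i,j)$ entries of $a(XC)$ and $a(CX)$ are
$$c_jz-c_i\bar z'\qquad\text{and}\qquad c_iz-c_j\bar z'.$$
They can be prescribed independently, because $c_i\ne c_j$. So $\Lambda(\g)$ contains all pairs of skew-Hermitian matrices with zero diagonal, and these generate $\suf(m)\oplus\suf(m)$.

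In cases (2) and (3), $(XC)^t=-CX$ and $\tr XC=0$. Thus $\Lambda_X$ is the natural action $Y\mapsto\xi Y+Y\xi^t$ of the traceless skew-Hermitian matrix $\xi=a(XC)$. In (2), for $X=z(E_{ij}-E_{ji})$, the $(i,j)$ entry of $\xi$ is $c_jz+c_i\bar z$. In (3), take $X$ with a $2\times2$ block $Z$ in position $(i,j)$, the block $Z^t$ in position $(j,i)$, and zeros elsewhere. The $(i,j)$ block of $\xi$ is $c_jZ\varepsilon+c_i\varepsilon\bar Z$. In both cases the resulting real linear map is injective, since for a nonzero argument its two summands have different norms. Hence it is onto. The off-diagonal entries or blocks generate $\suf(m)$, respectively $\suf(2l)$.

So in each case $\ff$ is the Lie algebra of $H$. By \eqref{eq_R}, $\Lambda$ induces a homomorphism from $\g$ to the compact semisimple algebra $\ff/\hol(\nabla)$, and its image generates that algebra. The homomorphism vanishes on $[\g,\g]$, which is a complex simple Lie algebra. Therefore $\ff/\hol(\nabla)$ is abelian, and so $\hol(\nabla)=\ff$.

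By Borel's theorem \cite{Borel}, every connected semisimple Lie group has a cocompact lattice, and so does $\CC^*$. Let $\Gamma$ be one in $G$. The metric, the connection and the left-invariant frame descend to $\Gamma\backslash G$. In this global frame the connection form takes values in $\ff$, so the full holonomy group is $H$.

It remains to compare $H$ with the known lists. The three representations are irreducible over $\CC$ and are not self-dual, so they are irreducible over $\RR$. They are not transitive on the sphere, because they preserve the rank of a matrix. By the Berger--Simons theorem, it suffices to show that there is no non-flat strongly isotropy irreducible pair $\g'=\ff\oplus V$.

Such a pair cannot be symmetric: the invariant complex structure would make it Hermitian symmetric, whereas $\ff$ has no centre. Hence $\g'$ is simple, and the component $V\times V\to V$ of its bracket is a nonzero $H$-equivariant map. A scalar $\lambda\in H$ acts on $V\otimes_\RR\CC$ with eigenvalues $\lambda^{\pm1}$, so equivariance forces $\lambda^3=1$. But $H$ contains a scalar of order $m$, $m/\gcd(m,2)$ or $l$, respectively. This leaves only $m=3$ in (1), $m=6$ in (2) and $l=3$ in (3). The dimension of $\g'$ would then be $34$, $65$ or $77$, and there is no compact simple Lie algebra of any of these dimensions.
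\end{proof}

The following table compares these manifolds with the isotropy irreducible spaces that show the sharpness of Theorem~\ref{th_bound} and Corollary~\ref{co_so3}.

\begin{center}
\small
\begin{tabular}{c||c|c|c}
$M$&holonomy&$\dim M$&$\dim H$\\\hline\hline
$\Gamma\backslash(\CC^*\times\SL(m,\CC))$&$\SU(m)^2$ on $\CC^m\otimes\CC^m$&$2m^2$&$2m^2-2$\\\hline
$\Gamma\backslash\SO(m,\CC)$&$\SU(m)$ on $\Lambda^2\CC^m$&$m^2-m$&$m^2-1$\\\hline
$\Gamma\backslash\Sp(2l,\CC)$&$\SU(2l)$ on $S^2\CC^{2l}$&$4l^2+2l$&$4l^2-1$\\\hline\hline
$G_2/\SO(3)$&$\SO(3)$ on $\RR^{11}$&$11$&$3$\\\hline
$\SO(d)/\Ad(H)$&isotropy representation&$d(d-3)/2$&$d$\\\hline
\end{tabular}
\end{center}

\begin{remark}
By \cite{CS}, the torsion of the connections in Theorem~\ref{th_compact} is not parallel. Their holonomy groups are obtained by removing the centre from the isotropy groups of Hermitian symmetric spaces. We do not know whether a compact manifold can have an irreducible non-transitive holonomy group with skew-torsion which is not contained in the isotropy group of a non-flat isotropy irreducible space with non-transitive isotropy.
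\end{remark}

\end{document}
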